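# Higher level Schur–Weyl duality by deleting a row

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brundan and Kleshchev proved that a finite $W$-algebra of type A and a degenerate cyclotomic Hecke algebra act on tensor space as each other's centralizers, and that their images are Morita equivalent. We give a short elementary proof, valid for every nilpotent type and every tensor power. The main step shows, by induction on the number of rows, that tensor space is a projective generator for an explicit direct factor of the Hecke algebra. The proof uses neither normality of orbit closures nor category $\mathcal O$. We then deduce their two theorems on category $\mathcal O$.

## 1. Introduction

### 1.1. The theorem

We work over $\mathbb C$. Let $\lambda=(0\le p_1\le\dots\le p_n)$ be a partition of $N$. Draw it as a left-justified diagram with $p_i$ boxes in row $i$. Its columns have lengths $q_1\ge\dots\ge q_l$, where $l=p_n$. The box in row $i$ and column $j$ is written $(i,j)$.

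Let $V$ have a basis $v_a$ indexed by the boxes, and let $\mathfrak g=\mathfrak{gl}(V)$, with matrix units $e_{ab}$. Define $e\in\mathfrak g$ by $ev_{(i,j)}=v_{(i,j-1)}$, with $v_{(i,0)}=0$. Grade $V$ by $\deg v_a=-\operatorname{col}a$, so that $\deg e_{ab}=\operatorname{col}b-\operatorname{col}a$. Put $\mathfrak p=\mathfrak g_{\ge0}$ and $\mathfrak m=\mathfrak g_{<0}$.

Let $\chi$ be the character $y\mapsto\operatorname{tr}(ye)$ of $\mathfrak m$, and let $I_\chi$ be its kernel in $U(\mathfrak m)$. A vector killed by $I_\chi$ is called a *Whittaker vector*. Define a character of $\mathfrak p$ by
$$\theta(e_{ab})=\delta_{ab}(q_{\operatorname{col}a}+\dots+q_l-n),$$
and an automorphism of $U(\mathfrak p)$ by $\eta(y)=y-\theta(y)$ for $y\in\mathfrak p$. The *finite $W$-algebra* is $W(\lambda)=\eta^{-1}(W')$, where
$$W'=\{u\in U(\mathfrak p):[\mathfrak m,u]\subseteq U(\mathfrak g)I_\chi\}=\{u\in U(\mathfrak p):I_\chi u\subseteq U(\mathfrak g)I_\chi\}.$$
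It acts on $T=T_d=V^{\otimes d}$ through the natural representation $\Phi$ of $U(\mathfrak p)$.

The *degenerate affine Hecke algebra* $H_d$ is generated by $\mathbb CS_d$ and $\mathbb C[x_1,\dots,x_d]$. Writing $s_k=(k\;k{+}1)$, the relations are $s_kx_{k+1}=x_ks_k+1$ and $s_kx_j=x_js_k$ for $j\ne k,k+1$. Put
$$f(x)=\prod_{j=1}^l(x+n-q_j),\qquad H_d(\Lambda)=H_d/(f(x_1)),\qquad H_0(\Lambda)=H_0=\mathbb C.$$
Write $y^{(k)}$ for $y$ acting in the $k$th tensor factor. Let $S_d$ act on the right of $T$ by place permutations, and let $x_1$ act by
$$e^{(1)}+\sum_a(q_{\operatorname{col}a}-n)\,e_{aa}^{(1)}-\sum_{k=2}^d\ \sum_{\operatorname{col}b<\operatorname{col}a}e_{ba}^{(1)}e_{ab}^{(k)}.\tag{1}$$
We check in §2 that this makes $T$ a $(W(\lambda),H_d(\Lambda))$-bimodule. Let $W_d(\lambda)\subseteq\operatorname{End}T$ and $H_d(\lambda)\subseteq(\operatorname{End}T)^{\rm op}$ be the images of the two algebras.

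**Theorem A** (Brundan–Kleshchev [BK1]). *For all $\lambda$ and $d$,*
$$W_d(\lambda)=\operatorname{End}_{H_d(\lambda)}(T),\qquad \operatorname{End}_{W_d(\lambda)}(T)^{\rm op}=H_d(\lambda),$$
*and $\operatorname{Hom}_{W_d(\lambda)}(T,-):W_d(\lambda)\text{-mod}\to H_d(\lambda)\text{-mod}$ is an equivalence of categories.*

### 1.2. Earlier work

The first equality is the easy part. It follows from Premet's description of $\operatorname{gr}W(\lambda)$ [Pr]. The rest of the proof in [BK1] has three substantial inputs.

* The bimodule is constructed through Skryabin's equivalence.
* The second equality comes from Vust's theorem, which rests on the Kraft–Procesi theorem that nilpotent orbit closures are normal [KP].
* The equivalence is proved through parabolic category $\mathcal O$. This uses the Whittaker functor and the classification of simple $W(\lambda)$-modules from [BK2], crystals, and Irving's theorem on self-dual projectives. One step, in [BK1, §4.3], is taken from Kazhdan–Lusztig theory.

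Wang's lectures [Wa] also present the theorem as a deformation of Vust's. The analogues for other classical types [LX] and for principal $W$-superalgebras [CSZ] likewise start from versions of Vust's theorem. Song and Wang [SW] build on [BK1] to present idempotent subalgebras of $W_d(\lambda)$ by webs. I know of no proof of the whole of Theorem A other than the original one.

### 1.3. What is new

The element $z=\prod_{k=1}^d(x_k+n)$ is central in the finite-dimensional algebra $H_d(\Lambda)$. Hence $H_d(\Lambda)=B\times B'$, with $z$ invertible in $B$ and nilpotent in $B'$. Let $\mathcal C_d$ be the category of finite-dimensional right $B$-modules. Its objects are the finite-dimensional $H_d(\Lambda)$-modules on which no $x_k$ has the eigenvalue $-n$.

**Theorem 1.** *$T_d$ is a projective generator of $\mathcal C_d$.*

The contribution of this paper is the direct proof of Theorem 1 in §3. It needs only a leading-term argument and a recursion that produces symmetric vectors. Once the easy equality is known, Morita's theorem gives both hard assertions of Theorem A at once. It also gives the explicit description $H_d(\lambda)=B$. None of the three inputs above is needed.

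Sections 2–4 contain the complete proof of Theorem A, including the construction of the bimodule and the required part of Premet's result. Beyond elementary algebra, they use the PBW theorem and the following two classical facts.

* **Jucys–Murphy eigenvalues** [Kl, Ch. 2]. The eigenvalues of $\sum_{j<m}(j\,m)$ on $(\mathbb C^q)^{\otimes m}$ are contents of boxes in Young diagrams with at most $q$ rows. In particular, they are integers greater than $-q$.
* **Morita's theorem** [AF, §§17, 22]. Let $T$ be a finitely generated projective generator for right $B$-modules, and let $E=\operatorname{End}_B(T)$. Then $B\to\operatorname{End}_E(T)^{\rm op}$ is an isomorphism, and $\operatorname{Hom}_E(T,-):E\text{-mod}\to B\text{-mod}$ is an equivalence.

Section 5 deduces Theorems B and C of [BK1]. No result of [BK1] is assumed anywhere.

## 2. The bimodule

We record three immediate consequences of the relations of $H_d$. First, symmetric polynomials in the $x_k$ are central. Second, induction on $k$ gives
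$$x_k=(1\,k)\,x_1\,(1\,k)+\sum_{j<k}(j\,k).\tag{2}$$
Third, modulo terms of lower degree in the $x$'s, conjugation by $S_d$ just permutes the $x$'s. So in $H_d(\Lambda)$ each $x_k^l$ is a sum of terms of lower degree. It follows that, for any subgroup $G\le S_d$, the algebra $H_d(\Lambda)$ is spanned by the elements
$$g\,x_1^{r_1}\cdots x_d^{r_d}\,\sigma\qquad(g\in G,\ 0\le r_k<l),\tag{3}$$
where $\sigma$ runs over a fixed set of representatives for $G\backslash S_d$.

**Lemma 2.** *Formula (1) makes $T$ a $(W(\lambda),H_d(\Lambda))$-bimodule, and $T\in\mathcal C_d$. For $v_{\mathbf a}=v_{a_1}\otimes\dots\otimes v_{a_d}$,*
$$v_{\mathbf a}x_k=e^{(k)}v_{\mathbf a}+(q_{\operatorname{col}a_k}-n)v_{\mathbf a}+\sum_{\substack{j<k\\ \operatorname{col}a_j\ge\operatorname{col}a_k}}v_{\mathbf a}(j\,k)-\sum_{\substack{j>k\\ \operatorname{col}a_j<\operatorname{col}a_k}}v_{\mathbf a}(j\,k).\tag{4}$$
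*In particular, $x_k$ acts as the degree one operator $e^{(k)}$ plus an operator of degree zero.*

*Proof.* Let $\Omega=\sum e_{ab}\otimes e_{ba}$. For any $\mathfrak g$-module $M$, placed in tensor position $0$, let $x_k$ act on $M\otimes T$ by $\sum_{0\le j<k}\Omega^{(j,k)}$. Since $\Omega$ is $\mathfrak g$-invariant and acts on $V\otimes V$ as the flip, this defines an action of $H_d$ commuting with $\mathfrak g$, as observed in [AS]. The space $\operatorname{Wh}$ of Whittaker vectors in $M\otimes T$ is therefore a $(W',H_d)$-bimodule.

Take the coinduced module $M=\operatorname{Hom}_{U(\mathfrak p)}(U(\mathfrak g),\mathbb C_\theta)$, and let $\pi:M\otimes T\to T$ be evaluation at $1$. By PBW, $M\otimes T=\operatorname{Hom}_{\mathbb C}(U(\mathfrak m),T)$. An element $w$ of this space is a Whittaker vector exactly when
$$w(uy)=(\chi(y)-y)\,w(u)\qquad(u\in U(\mathfrak m),\ y\in\mathfrak m).$$
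The map $y\mapsto\chi(y)-y$ is a Lie antihomomorphism, so there is exactly one solution for each value of $w(1)$. Thus $\pi:\operatorname{Wh}\to T$ is bijective. It commutes with $S_d$, and $\pi(\eta(u)w)=u\,\pi(w)$ for $u\in U(\mathfrak p)$.

For $w\in\operatorname{Wh}$ and $y\in\mathfrak m$ we have $y^{(0)}w=(\chi(y)-\sum_{k\ge1}y^{(k)})w$. Hence $x_1$, transported by $\pi$, acts on $T$ as
$$\sum_a\theta(e_{aa})e_{aa}^{(1)}+\sum_{\operatorname{col}b<\operatorname{col}a}e_{ba}^{(1)}\Bigl(\chi(e_{ab})-\sum_{k=1}^de_{ab}^{(k)}\Bigr).$$
The terms containing $\chi$ sum to $e^{(1)}$. Those with $k=1$ sum to $-\sum_b(q_{\operatorname{col}b+1}+\dots+q_l)e_{bb}^{(1)}$. So this operator is (1), and $T$ is a $(W(\lambda),H_d)$-bimodule. Formula (4) follows from (1) and (2).

Let $V_j$ be the span of the $v_a$ with $\operatorname{col}a\le j$. By (1), $x_1+n-q_j$ maps $V_j\otimes T_{d-1}$ into $V_{j-1}\otimes T_{d-1}$. Thus $f(x_1)=0$ on $T$.

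Finally, order the sequences $(\operatorname{col}a_1,\dots,\operatorname{col}a_d)$ lexicographically. By (4), $x_k+n$ is block triangular for this order. On a diagonal block it acts as $q+\sum(j\,k)$, where $q=q_{\operatorname{col}a_k}$ and the sum is over $j<k$ with $\operatorname{col}a_j=\operatorname{col}a_k$. This sum is a Jucys–Murphy element acting on a tensor power of $\mathbb C^q$. So the eigenvalues of $x_k+n$ are positive integers, and $T\in\mathcal C_d$. ∎

## 3. Tensor space is a projective generator

The first lemma is in the spirit of Kato's criterion for spherical vectors in principal series modules [Ka].

**Lemma 3.** *Let $L\ne0$ be a finite-dimensional right $H_m$-module. Suppose that, whenever $c$ is an eigenvalue of $x_1$, no $x_k$ has the eigenvalue $c-1$. Then $L^{S_m}\ne0$.*

*Proof.* We use induction on $m$, the case $m\le1$ being trivial. By induction, $S_{m-1}$ fixes a nonzero vector. Hence so does the conjugate subgroup $S'$ that permutes $2,\dots,m$. Since $x_1$ commutes with $S'$, there is a nonzero $v\in L^{S'}$ with $vx_1=cv$ for some $c$.

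Put $v_1=v$, $v_k=v\,(1\,k)$ and $t_k=v_1+\dots+v_k$. For $j<k$ we have $v_k(j\,k)=v_j$. So (2) gives $v_k(x_k-c)=t_{k-1}$, that is,
$$t_k\,(x_k-c)=t_{k-1}\,(x_k-c+1)\qquad(2\le k\le m).$$
Each $x_k-c+1$ is invertible and $t_1\ne0$, so every $t_k$ is nonzero. The vector $t_m$ is the sum of the translates of $v$ over $S'\backslash S_m$, so it is fixed by $S_m$. ∎

Suppose $V\neq0$. Delete the longest row, row $n$, and use bars for the objects attached to $\bar\lambda=(p_1,\dots,p_{n-1})$. Each surviving column satisfies $\bar q_j-\bar n=q_j-n$, and the other columns have $q_j=1$. Therefore
$$f(x)=\bar f(x)\,(x+n-1)^{l-\bar l}.\tag{5}$$
For $0\le m\le d$, let $G_m\le S_d$ be the group of permutations of $m+1,\dots,d$. It commutes with $H_m$.

**Lemma 4.** *For right $H_d(\Lambda)$-modules $L$ there is a natural isomorphism*
$$\operatorname{Hom}_{H_d}(T_d,L)\cong\bigoplus_{m=0}^d\operatorname{Hom}_{H_m}(\bar T_m,L^{G_m}).$$

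*Proof.* Put $v_*=v_{(n,l)}$, and let $G_m$ act trivially on $\bar T_m$. Since $v_*$ lies in the last column, (4) shows that $t\mapsto t\otimes v_*^{\otimes(d-m)}$ is a homomorphism $\bar T_m\to T_d$ of $H_m\otimes\mathbb CG_m$-modules. These maps induce
$$\bigoplus_{m=0}^d\bar T_m\otimes_{H_m\otimes\mathbb CG_m}H_d(\Lambda)\longrightarrow T_d.$$
By adjunction, it suffices to show that this map is bijective.

By (3) with $G=S_m\times G_m$, the $m$th summand is spanned by the elements
$$v_{\mathbf a}\otimes x_{m+1}^{r_{m+1}}\cdots x_d^{r_d}\,\sigma.$$
Here $v_{\mathbf a}$ is a basis tensor of $\bar T_m$, $0\le r_k<l$, and $\sigma$ is a coset representative. By Lemma 2, the image of this element has top-degree term
$$(v_{\mathbf a}\otimes e^{r_{m+1}}v_*\otimes\dots\otimes e^{r_d}v_*)\,\sigma.$$
Every basis tensor of $T_d$ arises exactly once in this way, because the positions occupied by boxes of row $n$ determine $m$ and $\sigma$. So a spanning family maps to a basis, and the map is bijective. ∎

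**Proof of Theorem 1.** We know that $T_d\in\mathcal C_d$. We must show that $\operatorname{Hom}_{H_d}(T_d,-)$ is exact on $\mathcal C_d$ and kills no nonzero object. We use induction on $n$, for all $d$ at once.

If $V=0$, then $f=1$. So $\mathcal C_d=0$ for $d>0$, and the case $d=0$ is trivial. Assume now that $V\ne0$.

Put $z_m=\prod_{k\le m}(x_k+n-1)$, with $z_0=1$. This element commutes with $H_m$, with $G_m$, and with every $x_k$. For $L\in\mathcal C_d$, let $L_m$ be the sum of the generalized eigenspaces of $z_m$ with nonzero eigenvalue, and put
$$F_mL=(L_m)^{G_m}.$$
The functor $F_m$ is exact. By (5), it takes values in $\bar{\mathcal C}_m$. By Lemma 2 for $\bar\lambda$, the element $z_m$ is invertible on $\bar T_m$. So Lemma 4 becomes
$$\operatorname{Hom}_{H_d}(T_d,L)\cong\bigoplus_{m=0}^d\operatorname{Hom}_{H_m}(\bar T_m,F_mL).$$
By induction, the right side is exact in $L$, and it is nonzero as soon as some $F_mL$ is nonzero.

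Let $L\ne0$, and take the largest $m$ with $L_m\neq0$. If $m=d$, then $F_mL=L_m\ne0$. If $m<d$, then $z_{m+1}=z_m(x_{m+1}+n-1)$ is nilpotent on $L$. So the only eigenvalue of $x_{m+1}$ on $L_m$ is $1-n$. Since $L\in\mathcal C_d$, no $x_k$ has the eigenvalue $-n$. Lemma 3 therefore applies to $L_m$, with $H_{d-m}$ acting through $G_m$ and $x_{m+1},\dots,x_d$. It gives $F_mL\ne0$. ∎

## 4. The image of the $W$-algebra

It remains to prove the easy equality. Both lemmas in this section are known, and we prove them to keep the paper self-contained.

The centralizer $\mathfrak g_e=\operatorname{End}_{\mathbb C[e]}(V)$ is a graded associative algebra. For a row $i$ of length $p$ and a box $b=(j,s)$ with $s\le p$, put
$$\xi_{i,b}=\sum_{k=0}^{s-1}e_{(j,s-k),(i,p-k)}\in\mathfrak g_{p-s}.$$
This is the $\mathbb C[e]$-linear map that sends the generator $v_{(i,p)}$ to $v_b$ and kills the other rows. These maps form a basis of $\mathfrak g_e$.

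The next lemma is part of [Pr, Proposition 2.1]. Our proof is a version of the Drinfeld–Sokolov reduction of a matrix to companion form. Compare the explicit generators in [BK2] and [DKV].

**Lemma 5.** *For each $\xi\in\mathfrak g_e$ of degree $r$, both $W'$ and $W(\lambda)$ contain an element of $\xi+U(\mathfrak p)_{<r}$.*

*Proof.* The automorphism $\eta$ preserves degrees and changes $\xi$ by a scalar. So it suffices to treat $W'$ and $\xi=\xi_{i,b}$.

Identify $Q=U(\mathfrak g)/U(\mathfrak g)I_\chi$ with $U(\mathfrak p)$ by PBW. Its Whittaker vectors are the elements of $W'$. Right multiplication by any of them is a $\mathfrak g$-endomorphism of $Q$.

Give $e_{ab}$ the *height* $1+\deg e_{ab}$, and filter $Q$ by total height. This is the Kazhdan filtration. Commutators lower height by one, and $\chi$ is supported in height $0$. Hence $\operatorname{gr}Q=S(\mathfrak p)$, with $Q_{\le0}=\mathbb C$ and $Q_{\le-1}=0$. On $\operatorname{gr}Q$, a matrix unit in $\mathfrak p$ acts by multiplication, and one in $\mathfrak m$ acts by $\chi$.

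Say that $w=\sum w_a\otimes v_a^*\in Q\otimes V^*$ has height $\le s$ if $w_a\in Q_{\le s-\operatorname{col}a}$ for all $a$. The classes of the entries $w_a$ in $\operatorname{gr}_{s-\operatorname{col}a}Q$ then form its *symbol* in $S(\mathfrak p)\otimes V^*$. The $\mathfrak g$-endomorphism $X=-\Omega$ of $Q\otimes V^*$ is given by
$$X(u\otimes v_a^*)=\sum_be_{ba}u\otimes v_b^*.$$
It raises height by at most one. On symbols it acts as the $S(\mathfrak p)$-linear operator $R+Y$, where
$$Rv_{(j,s)}^*=v_{(j,s+1)}^*\quad(\text{zero at the end of a row}),\qquad Yv_a^*=\sum_{\operatorname{col}b\le\operatorname{col}a}e_{ba}\,v_b^*.$$

The algebra $\mathfrak m$ moves the vectors $v_a^*$ to the left, so $1\otimes v^*_{(j,1)}$ is a Whittaker vector. For $b=(j,s)$, put $w^b=X^{s-1}(1\otimes v^*_{(j,1)})$. This is a Whittaker vector of height $\le s$, and its symbol has constant term $v_b^*$. Thus $w^b$ equals $1\otimes v_b^*$ plus terms in columns to the left of $b$.

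Fix a row $i$ of length $p\geq1$, and consider the Whittaker vector $X^p(1\otimes v^*_{(i,1)})$, of height $\le p+1$. In any Whittaker vector, the entries in the last nonzero column are themselves Whittaker vectors of $Q$. We can therefore clear the columns from right to left by subtracting right $W'$-multiples of the $w^b$. This gives
$$X^p(1\otimes v^*_{(i,1)})=\sum_bw^bu_b,\qquad u_b\in W'\cap Q_{\le p+1-\operatorname{col}b}.$$

Now take symbols. The left side has no constant term, since $R^pv^*_{(i,1)}=0$. Hence neither does the symbol of any $u_b$. Comparing linear terms, the linear term of the symbol of $u_b$ is the coefficient of $v_b^*$ in
$$\sum_{k=0}^{p-1}R^k\,Y\,v^*_{(i,p-k)}.$$
When $\operatorname{col}b\le p$, this coefficient is $\xi_{i,b}$.

Put $r=p-\operatorname{col}b$. A PBW monomial of degree $r'$ with $k$ factors has height $r'+k$. Since $u_b$ has height $\le r+1$, its monomials of degree $\ge r$ are either linear of degree $r$ or constant. So $u_b\in\xi_{i,b}+\mathbb C+U(\mathfrak p)_{<r}$, and we subtract the constant. ∎

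The next argument is the easy half of the filtration argument in [BK1, §3].

**Lemma 6.** *Let $A$ be a unital subalgebra of $\operatorname{End}_{H_d}(T)$. Suppose that, for every homogeneous $\xi\in\mathfrak g_e$, it contains an operator equal to $\Phi(\xi)$ plus terms of lower degree. Then $A=\operatorname{End}_{H_d}(T)$.*

*Proof.* Let $0\neq\varphi\in\operatorname{End}_{H_d}(T)$. By Lemma 2, its top-degree component $\varphi_0$ commutes with $S_d$ and with every $e^{(k)}$. So $\varphi_0\in(\mathfrak g_e^{\otimes d})^{S_d}$.

This space is spanned by the tensors $y^{\otimes d}=y^{(1)}\cdots y^{(d)}$ with $y\in\mathfrak g_e$. By Newton's identities, $y^{\otimes d}$ is a polynomial in the power sums $\sum_k(y^{(k)})^r$. Each power sum is the image under $\Phi$ of the matrix $y^r\in\mathfrak g_e$.

Thus $\varphi_0$ is a linear combination of products $\Phi(\xi_1)\cdots\Phi(\xi_s)$, with homogeneous $\xi_i\in\mathfrak g_e$ whose degrees sum to $\deg\varphi_0$. So some element of $A$ has top component $\varphi_0$. Subtract it from $\varphi$ and repeat. The process ends because $\operatorname{End}T$ has only finitely many degrees. ∎

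**Proof of Theorem A.** Lemmas 2, 5 and 6 give $W_d(\lambda)=\operatorname{End}_{H_d}(T)=\operatorname{End}_B(T)$. By Theorem 1, $T$ is a projective generator for $B$. In particular it is faithful, so $H_d(\lambda)=B$. Morita's theorem gives the second equality and the equivalence. ∎

**Remark.** Brundan and Kleshchev also twist the action of $U(\mathfrak p)$ by $e_{aa}\mapsto e_{aa}+c_{\operatorname{col}a}$. They prove the equivalence when $c_i-c_j\in\mathbb Z$ implies $c_i=c_j$. Our proof covers this version too. Coinduce from the twisted character in Lemma 2, so that $q_j-n$ becomes $c_j+q_j-n$. Keep $C=\{c_1,\dots,c_l\}$ fixed during the induction, and use
$$z=\prod_{k\le d}\prod_{c\in C}(x_k+n-c),\qquad z_m=\prod_{k\le m}\prod_{c\in C}(x_k+n-1-c).$$
The eigenvalues of $x_k+n$ on $T$ now lie in $C+\mathbb Z_{>0}$, which is disjoint from $C$. The rest is unchanged. We do not reprove Vust's theorem itself, or treat twists violating this condition. Neither is part of Theorem A.

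## 5. Consequences for category $\mathcal O$

This section is not needed for Theorem A. Number the boxes $1,\dots,N$ down successive columns. Let $-\rho$ be the character $e_{ab}\mapsto\delta_{ab}(q_1+\dots+q_{\operatorname{col}a}-n)$ of $\mathfrak p$, and put
$$\operatorname{Ind}E=U(\mathfrak g)\otimes_{U(\mathfrak p)}(\mathbb C_{-\rho}\otimes E),\qquad P=\operatorname{Ind}\mathbb C.$$
The tensor identity gives $P\otimes T=\operatorname{Ind}T$. By PBW, $\operatorname{Ind}E/I_\chi\operatorname{Ind}E=E$. So a $\mathfrak g$-map $\varphi:\operatorname{Ind}E\to\operatorname{Ind}E'$ induces a linear map $\bar\varphi:E\to E'$.

**Lemma 7.** *If $E$ and $E'$ are subquotients of the $\mathfrak p$-module $T$, then $\varphi\mapsto\bar\varphi$ is injective.*

*Proof.* Let $\varphi\ne0$. Write $\varphi(1\otimes t)=\sum_\alpha y^\alpha\otimes A_\alpha t$, where the $y^\alpha$ are PBW monomials in the matrix units of $\mathfrak m$. Let $k$ be the largest length $|\alpha|$ with $A_\alpha\ne0$.

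The trace form identifies $\mathfrak m\cong\mathfrak g/\mathfrak p$ with the dual of $\mathfrak g_{>0}$. So $s=\sum_{|\alpha|=k}y^\alpha A_\alpha$ is a nonzero polynomial map $\mathfrak g_{>0}\to\operatorname{Hom}(E,E')$. Since $\varphi$ is $\mathfrak p$-linear, $s$ is equivariant for the parabolic group with Lie algebra $\mathfrak p$. The basis in §4 shows that $\dim\mathfrak g_e=\sum q_j^2=\dim\mathfrak g_0$. So the orbit of $e$ under this group is dense in $\mathfrak g_{>0}$, and $s(e)\ne0$.

Now $\bar\varphi=\sum\chi(y^\alpha)A_\alpha$. As $\varphi$ commutes with diagonal matrices, $A_\alpha$ has degree $-\deg y^\alpha$. This equals $|\alpha|$ whenever $\chi(y^\alpha)\ne0$. So the degree $k$ component of $\bar\varphi$ is $s(e)\ne0$. ∎

**Theorem B** [BK1]. *The action of $H_d$ on $P\otimes T$ induces an isomorphism $H_d(\lambda)\cong\operatorname{End}_{\mathfrak g}(P\otimes T)^{\rm op}$.*

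*Proof.* On the quotient $(P\otimes T)/I_\chi(P\otimes T)=T$, the element $x_1$ acts as
$$-\sum_a\rho(e_{aa})e_{aa}^{(1)}+\sum_{\operatorname{col}b<\operatorname{col}a}\Bigl(\chi(e_{ab})-\sum_{k=1}^de_{ab}^{(k)}\Bigr)e_{ba}^{(1)}.$$
This is again (1). By Lemma 7, it remains to show that $\bar\varphi\in H_d(\lambda)$ for every $\mathfrak g$-endomorphism $\varphi$.

Let $\tau$ be the antiautomorphism of $U(\mathfrak g)$ that acts on $\mathfrak g_r$ by $(-1)^{r+1}$. It preserves $I_\chi$, so $\tau(W')I_\chi\subseteq I_\chi U(\mathfrak g)$. Thus $\tau(W')\subseteq U(\mathfrak p)$ acts on the quotient, through the $\mathfrak p$-module $\mathbb C_{-\rho}\otimes T$. It commutes with every $\bar\varphi$, and in particular with $H_d$. By Lemmas 5 and 6, its image is $\operatorname{End}_{H_d}(T)=W_d(\lambda)$. Theorem A now gives $\bar\varphi\in H_d(\lambda)$. ∎

Let $\mathcal O$ be the category of finitely generated $\mathfrak g$-modules that are locally finite over $\mathfrak p$ and semisimple over $\mathfrak g_0$. Let $\mathcal O^d(\lambda)$ be the Serre subcategory generated by $P\otimes T$. Write $H=H_d(\Lambda)$. For a sequence $\mathbf c=(c_1\le\dots\le c_d)$ of column numbers, put
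$$x_{\mathbf c}=\prod_{k=1}^d\prod_{j>c_k}(x_k+n-q_j),\qquad T_{\mathbf c}=V_{c_1}\otimes\dots\otimes V_{c_d},\qquad Z_{\mathbf c}=\operatorname{Ind}T_{\mathbf c}.$$
For $\mu\in\mathbb N^N$ with sum $d$, let $\mathbf c(\mu)$ list each $\operatorname{col}a$ with multiplicity $\mu_a$. Let $w_\mu$ be the sum of the elements of the Young subgroup $S_\mu$. The degenerate cyclotomic Schur algebra of [DJM], in the form used in [BK1], is
$$S_d(\lambda)=\operatorname{End}_H\Bigl(\bigoplus_\mu Hx_{\mathbf c(\mu)}w_\mu\Bigr)^{\rm op}.$$

**Theorem C** [BK1]. *If at least $d$ parts of $\lambda$ equal $l$, then $\mathcal O^d(\lambda)$ is equivalent to the category of finite-dimensional $S_d(\lambda)$-modules.*

*Proof.* The element $w_\mu$ is a multiple of an idempotent and commutes with $x_{\mathbf c(\mu)}$. So $Hx_{\mathbf c(\mu)}w_\mu$ is a summand of $Hx_{\mathbf c(\mu)}$. Since $q_l\ge d$, every $\mathbf c$ arises from some $\mu$ with $w_\mu=1$. Hence $S_d(\lambda)$ is Morita equivalent to $\operatorname{End}_H(\bigoplus Hx_{\mathbf c})^{\rm op}$. By Theorem A, it suffices to prove the following three statements. Steps 1 and 3 follow the ideas of [BK1, §§6.3 and 4.5].

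*Step 1: $H=H_d(\lambda)$ and $\operatorname{Hom}_{W_d(\lambda)}(T,T_{\mathbf c})=Hx_{\mathbf c}$.*

Let $t$ be a tensor product of $d$ distinct basis vectors from column $l$. For $w\in S_d$ and $0\le r_k<l$, the leading terms of the vectors $t\,wx_1^{r_1}\cdots x_d^{r_d}$ are distinct basis tensors, with columns $l-r_k$. So $H$ acts faithfully. By Theorem A, the Hom space is then $\{h\in H:Th\subseteq T_{\mathbf c}\}$.

For $j>c_k$, formula (4) shows that $x_k+n-q_j$ maps
$$V_{c_1}\otimes\dots\otimes V_{c_{k-1}}\otimes V_j\otimes T_{d-k}$$
into the same space with $V_{j-1}$ in place of $V_j$. Hence $Tx_{\mathbf c}\subseteq T_{\mathbf c}$.

Conversely, suppose $th\in T_{\mathbf c}$. Then every monomial of top degree in $h$ has $r_k\ge l-c_k$ for all $k$. So we can lower the degree of $h$ by subtracting an element of $Hx_{\mathbf c}$. By induction, $h\in Hx_{\mathbf c}$.

*Step 2: $\varphi\mapsto\bar\varphi$ is a bijection $\operatorname{Hom}_{\mathfrak g}(Z_{\mathbf c},Z_{\mathbf c'})\to\operatorname{Hom}_{W_d(\lambda)}(T_{\mathbf c},T_{\mathbf c'})$.*

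Each $\bar\varphi$ commutes with $\tau(W')$, so it is $W_d(\lambda)$-linear. Injectivity is Lemma 7.

The algebra $H$ is Frobenius [Kl, §7.7], hence self-injective. By Theorem A, $T$ is therefore an injective $W_d(\lambda)$-module. So any $W_d(\lambda)$-map $T_{\mathbf c}\to T_{\mathbf c'}$ is the restriction of some $h\in H$. By Lemma 7, the map $Z_{\mathbf c}\to\operatorname{Ind}(T/T_{\mathbf c'})$ induced by $h$ is zero. Thus $h$ maps $Z_{\mathbf c}$ into $Z_{\mathbf c'}$, which proves surjectivity.

*Step 3: for all $\lambda$ and $d$, $\bigoplus Z_{\mathbf c}$ is a projective generator of $\mathcal O^d(\lambda)$.*

Write the highest weight of a simple object of $\mathcal O$ as $-\rho+\mu$, with $\mu$ dominant for $\mathfrak g_0$. By Harish-Chandra's theorem, its central character corresponds to the multiset $\{\mu_a-\operatorname{row}a\}$. Every column ends in row $n$. So $\mu\in\mathbb N^N$ exactly when all members of this multiset are integers $\ge-n$.

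The dominant $\mu\in\mathbb N^N$ with sum $d$ therefore label the simple objects of a sum of blocks. They are also exactly the highest weights of the $\mathfrak g_0$-module $T$, so this sum of blocks is $\mathcal O^d(\lambda)$. Each such $\mu$ occurs in the semisimple quotient $\bigotimes_kV_{c_k}/V_{c_k-1}$ of some $T_{\mathbf c}$. Hence every simple object of $\mathcal O^d(\lambda)$ is a quotient of some $Z_{\mathbf c}\subseteq P\otimes T$.

We show that $Z_{\mathbf c}$ is projective in $\mathcal O$ by induction on $l+d$. For $l\le1$ the category is semisimple. If $c_d=l$, then $Z_{\mathbf c}=Z_{(c_1,\dots,c_{d-1})}\otimes V$, and tensoring with $V$ preserves projectives.

Otherwise, let $\mathfrak q$ be the stabilizer of $V_{l-1}$, with Levi factor $\mathfrak l$. Then $Z_{\mathbf c}$ is induced from the $\mathfrak q$-module $Z'\boxtimes\mathbb C_{-\rho}$, where $Z'$ is the analogous module for the first $l-1$ columns. The element $y=\sum_{\operatorname{col}a=l}e_{aa}$ acts on $Z'\boxtimes\mathbb C_{-\rho}$ by $\kappa=-\rho(y)$. On any $L\in\mathcal O^d(\lambda)$, all eigenvalues of $y$ are at least $\kappa$. The nilradical of $\mathfrak q$ lowers these eigenvalues, so it kills the $\kappa$-eigenspace $L_\kappa$. Therefore
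$$\operatorname{Hom}_{\mathfrak g}(Z_{\mathbf c},L)=\operatorname{Hom}_{\mathfrak l}(Z'\boxtimes\mathbb C_{-\rho},L_\kappa),$$
which is exact in $L$ by induction. ∎
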